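# Sharp constants in the Turán–Nazarov inequality: small sets and tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the best constant in the Turán–Nazarov inequality tends to 4 as the relative measure of the set tends to zero. This is the constant in Remez's inequality for algebraic polynomials. The result is uniform in the number of terms and in the complex exponents. On the circle the corresponding limit is $4/\pi$. On tori we find the exact geometric-mean inequality for every order and every measure, and we show that the best dimension-free constant in the multivariate Turán lemma is 2.

## 1. Introduction

An *exponential sum of order $n$* is a function $p(x)=\sum_{k=0}^n c_ke^{\lambda_kx}$ with distinct $\lambda_k\in\mathbb C$ and $c_k\neq0$. Put $\rho=\max|\operatorname{Re}\lambda_k|$. Let $I$ be an interval and let $E\subset I$ be measurable, with $\mu=|E|/|I|>0$. The Turán–Nazarov inequality [N] states that
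$$\sup_I|p|\le e^{\rho|I|}(A/\mu)^n\sup_E|p| \tag{1}$$
with an absolute constant $A$.

Algebraic polynomials of degree $n$ are limits of such sums. For them Remez's inequality gives $A=4$, which is optimal as $\mu\to0$. We ask whether arbitrary exponents force a larger constant.

### Previous results

The best results known to me are the following.

* Nazarov [N] obtained $A=316$ for imaginary exponents. For trigonometric polynomials with $n+1$ terms on the circle he obtained $A=14$.
* Fontes-Merz [FM] obtained $A=14d$ on $\mathbb T^d$, with $n=n_1+\dots+n_d$, where the $i$-th variable has $n_i+1$ distinct exponents.
* Friedland [F] recently proved (1), with an unspecified constant, with $\sup_E|p|$ replaced by the geometric mean
$$G_E(p)=\exp\Big(\frac1{|E|}\int_E\log|p|\Big).$$
* Zhang [Z] found the correct order of the exponent when $E$ is an interval and the $\lambda_k$ are imaginary, but not the sharp constant.
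* Sharp inequalities on the circle are known for consecutive frequencies (Arestov–Mendelev [AM], Tikhonov–Yuditskii [TY]), and for the geometric mean over the whole circle (Akhtari–Vaaler [AV]).

### New results

**Theorem 1.** *For every $\varepsilon>0$ there is $\mu_0>0$, depending only on $\varepsilon$, with the following property. If $0<\mu\le\mu_0$, then for every $n$ and every exponential sum $p$ of order $n$,*
$$\sup_I|p|\le e^{\rho|I|}\Big(\frac{4+\varepsilon}{\mu}\Big)^n\sup_E|p|,\qquad 
\sup_I|p|\le e^{\rho|I|}\Big(\frac{2e+\varepsilon}{\mu}\Big)^nG_E(p).$$
*Neither $4$ nor $2e$ can be lowered, even for imaginary exponents and intervals $E$.*

On $\mathbb T^d$, let $|\cdot|$ denote normalized Haar measure. For a nonzero Laurent polynomial $p$, let $\|p\|_W$ be the sum of the moduli of its coefficients, so that $\sup|p|\le\|p\|_W$. Define the *order* of $p$ as the smaller of $n_1+\dots+n_d$ and the number of terms minus one.

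**Theorem 2.** *If $p$ has order $n$ on $\mathbb T$ and $|E|=\mu>0$, then*
$$\|p\|_W\le\Big(1+\cot\frac{\pi\mu}4\Big)^n\sup_E|p|.$$
*For all $n$ and $\mu$ there are $p$ and $E$ with $\sup_{\mathbb T}|p|\ge\frac12\cot^n(\pi\mu/4)\sup_E|p|$. Hence the best constant $A$ on the circle tends to $4/\pi$ as $\mu\to0$.*

**Theorem 3.** *If $p$ has order $n$ on $\mathbb T^d$ and $|E|=\mu>0$, then*
$$\|p\|_W\le L(\mu)^nG_E(p),\qquad L(\mu)=\exp\Big(-\frac1\mu\int_0^\mu\log\sin\frac{\pi t}2\,dt\Big).$$
*Equality is attained for every $d$, $n$ and $\mu$. Moreover,*
$$\sup_{\mathbb T^d}|p|\le(2/\mu)^n\sup_E|p|,$$
*and $2$ is the smallest constant for which this holds in all dimensions.*

We do not determine the best one-variable supremum constant for a fixed $\mu$. In particular, whether (1) holds with $A=4$ for all $\mu$ remains open.

### Method

Arestov and Mendelev [AM, §2.2] observed, in their solution of an extremal problem in measure, that since $\log\sin$ is concave, the sets $\{x\in(0,2\pi)^n:\prod\sin(x_j/2)\ge h\}$ are convex. Our argument involves a similar convexity property: a half-plane $\operatorname{Re}\zeta\ge a>0$ is closed under geometric means.

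Following Lawton [La] and Nazarov [N], we remove the exponents one at a time by differentiation. We majorize each resulting logarithmic derivative by a holomorphic function with values in a half-plane. Convexity merges the $n$ majorants into a single function of the same kind. A weak-type estimate is then applied only once, with its exact constant.

On an interval we also need to know that two large clusters of zeros force the exponents apart (Lemma 6).

## 2. Functions with values in a half-plane

Geometric means are taken with principal logarithms.

**Lemma 1.** *If $\operatorname{Re}\zeta_j\ge a>0$ for $1\le j\le n$, then $\operatorname{Re}\exp\big(\frac1n\sum\log\zeta_j\big)\ge a$.*

*Proof.* Write $\zeta=e^{u+iv}$ with $|v|<\pi/2$. The condition $\operatorname{Re}\zeta\ge a$ becomes $u+\log\cos v\ge\log a$. This defines a convex set, because $\log\cos$ is concave. ∎

The next lemma follows the classical harmonic-majorant proof of Kolmogorov's inequality.

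**Lemma 2.** *Let $F$ be holomorphic with $\operatorname{Re}F\ge0$ in the unit disc or in the upper half-plane. Suppose it is continuous up to the boundary outside a finite set. Let $\tau>0$.*

*(a) In the disc, if $F(0)=1$, then $|\{z\in\mathbb T:|F|>\tau\}|\le\frac4\pi\arctan\frac1\tau$.*

*(b) In the half-plane, if $yF(iy)\to w\in[0,1]$ as $y\to\infty$, then*
$$|\{x\in\mathbb R:|F|>\tau\}|\le\frac4\tau,\qquad\int_{\mathbb R}\log^+\frac{|F|}\tau\,dx\le\frac2\tau.$$

*Proof.* We may assume $\operatorname{Re}F>0$ inside the domain, since otherwise $F\equiv0$. On $\operatorname{Re}\zeta>0$ define
$$v_1(\zeta)=\frac2\pi\arg\frac{\tau+i\zeta}{\tau-i\zeta}=\frac2\pi\arg\big(\tau^2-|\zeta|^2+2i\tau\operatorname{Re}\zeta\big),$$
$$v_2(\zeta)=\frac1\pi\int_{\mathbb R}\frac{\operatorname{Re}\zeta}{|\zeta-it|^2}\log^+\frac{|t|}\tau\,dt.$$
Both functions are positive and harmonic. We have $v_1\ge1$ for $|\zeta|\ge\tau$. We also have $v_2\ge\log^+(|\zeta|/\tau)$, because $\log|\zeta|$ is the Poisson integral of its boundary values.

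A positive harmonic function dominates the Poisson integral of its boundary values. So $v_1\circ F$ dominates the Poisson integral of $\mathbf 1_{\{|F|>\tau\}}$, and $v_2\circ F$ dominates that of $\log^+(|F|/\tau)$. Evaluation at $0$ gives (a).

For (b), evaluate at $iy$, multiply by $\pi y$, and let $y\to\infty$. The result follows from monotone convergence and the expansions
$$v_1(\zeta)=\frac{4\operatorname{Re}\zeta}{\pi\tau}+O(|\zeta|^2),\qquad v_2(\zeta)=\frac{2\operatorname{Re}\zeta}{\pi\tau}+O(|\zeta|^2).\qquad∎$$

From now on, pointwise inequalities in one variable are understood to hold outside a finite set.

## 3. Proofs of Theorems 2 and 3

We begin by reflecting zeros, a classical device for Bernstein-type inequalities.

**Lemma 3.** *Let $P\ne0$ be a polynomial of degree at most $N$, where $N\ge1$, and put $u=zP'/(NP)$. There is a rational function $h$, holomorphic in the unit disc, with $h(0)=1$ and $\operatorname{Re}h>1/2$ there, such that $|u|\le|h|$ and $|1-u|\le|h|$ on $\mathbb T$.*

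*Proof.* Let $a_1,\dots,a_N$ be the zeros of $P$, with $a_j=\infty$ for missing zeros. Then
$$u-\frac12=\frac1{2N}\sum_j\frac{z+a_j}{z-a_j}.$$
Put $b_j=\bar a_j$ if $|a_j|<1$, and $b_j=1/a_j$ otherwise. Let $K_j=(1+b_jz)/(1-b_jz)$, which has positive real part in the disc. On $\mathbb T$, the $j$-th summand equals $\overline{K_j}$ in the first case and $-K_j$ in the second.

Take $h=\frac12+\frac1{2N}\sum K_j$. On $\mathbb T$ we have $\operatorname{Im}u=-\operatorname{Im}h$ and $|\operatorname{Re}u-\frac12|\le\operatorname{Re}h-\frac12$. Both inequalities follow. ∎

Let $p$ have positive order on $\mathbb T^d$. Choose a variable $z_i$ whose least and greatest exponents, $r$ and $r+N$, are different. Put
$$p_+=(z_i\partial_ip-rp)/N,\qquad p_-=p-p_+.$$
Both polynomials are nonzero and have smaller order than $p$. Also $\|p_+\|_W+\|p_-\|_W=\|p\|_W$. Let $q$ be the one with the larger norm.

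For almost every value of the other variables, Lemma 3 applies to $z_i^{-r}p$ and gives
$$\|p\|_W\le2\|q\|_W,\qquad|q|\le|h(z_i)|\,|p|. \tag{2}$$
Here $h$ depends on the other variables.

**Proof of Theorem 2.** Let $d=1$ and $n\ge1$. After $n$ applications of (2) we reach a monomial. Thus
$$\|p\|_W\le2^n|h_1\cdots h_n|\,|p|=|2H|^n|p|\quad\text{on }\mathbb T,$$
where $H$ is the geometric mean of the $h_j$. By Lemma 1, $F=2H-1$ satisfies the hypotheses of Lemma 2(a).

If $\tau>\cot(\pi\mu/4)$, then $|\{|F|>\tau\}|<\mu$. So $|2H|\le1+\tau$ on a subset of $E$ of positive measure. Letting $\tau\downarrow\cot(\pi\mu/4)$ proves the inequality.

For the lower bound we use the extremal polynomials of [AM, TY]:
$$p(e^{it})=e^{int/2}\,T_n\Big(\frac{\cos(t/2)}{\sin(\pi\mu/2)}\Big),$$
where $T_n$ is the Chebyshev polynomial. We have $|p|\le1$ on the arc $|t-\pi|\le\pi\mu$, and $p(1)\ge\frac12\cot^n(\pi\mu/4)$. ∎

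**Proof of Theorem 3.** As in [F], we use induction on geometric means. In (2) write $h=1/(1-\omega)$. Then $\omega$ maps the disc into itself and $\omega(0)=0$.

The function $\log^+\frac1{\tau|1-z|}$ is subharmonic in the disc. Littlewood's subordination principle, Fatou's lemma and Fubini's theorem give
$$\int_{\mathbb T^d}\log^+\frac{|q|}{\tau|p|}\le\int_{\mathbb T}\log^+\frac1{\tau|1-z|}=\int_0^1\log^+\frac1{2\tau\sin(\pi t/2)}\,dt.$$
Choose $1/\tau=2\sin(\pi\mu/2)$. Then
$$\int_E\log\frac{|q|}{|p|}\le\mu\log\tau+\int_{\mathbb T^d}\log^+\frac{|q|}{\tau|p|}\le\mu\log\frac{L(\mu)}2.$$
Hence $\|p\|_W/G_E(p)\le L(\mu)\|q\|_W/G_E(q)$. The ratio equals 1 for a monomial, so the inequality follows by induction. Equality holds for $p=(1-z_1)^n$ and $E=\{|\arg z_1|\le\pi\mu\}$.

For $0\le s\le1$ we have $\sin(\pi\mu s/2)\ge\mu\sin(\pi s/2)$. Thus $L(\mu)\le L(1)/\mu=2/\mu$, which gives the supremum inequality.

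Finally, $p=\prod_{i=1}^d(1+z_i)$ has order $d$ and supremum $2^d$. Since $\int_{\mathbb T}\log|1+z|=0$, the law of large numbers gives $|\{|p|\le e^{\varepsilon d}\}|\to1$ as $d\to\infty$, for each $\varepsilon>0$. So no constant below 2 works in all dimensions. ∎

## 4. Zeros of exponential sums

We write $D(w,r)$ for a closed disc, and $M(w,r)$ for the maximum modulus on it of the sum under discussion. Zeros are counted with multiplicity. The letters $C,c$ denote positive absolute constants.

Let $\Delta=\Delta(p)$ be the radius of the smallest disc containing the exponents of $p$. Its centre $\lambda_*$ lies in their convex hull, so $|\operatorname{Re}\lambda_*|\le\rho$. *Centring* $p$ means replacing it by $e^{-\lambda_*z}p$. This preserves the zeros and makes all exponents at most $\Delta$ in modulus.

Put $p_0=p$ and $p_{k+1}=p_k'-\lambda_kp_k$, for any ordering of the exponents. Newton interpolation of $\lambda\mapsto e^{\lambda(z-w)}$ gives $p(z)=\sum_{k=0}^np_k(w)e_k$, where $e_k$ is the divided difference of this function at $\lambda_0,\dots,\lambda_k$. The Hermite–Genocchi formula therefore yields
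$$|p(z)|\le\max_j|e^{\lambda_j(z-w)}|\sum_{k=0}^n|p_k(w)|\frac{|z-w|^k}{k!}. \tag{3}$$

If $p$ is centred, Cauchy's estimates give
$$|p_k(w)|\le\sum_{l\le k}\binom kl\Delta^{k-l}\,l!\,r^{-l}M(w,r)\le k!\,r^{-k}e^{\Delta r}M(w,r).$$
Inserting this in (3), we obtain a form of Tijdeman's growth bound [T]:
$$M(w,R)\le(1+R/r)^ne^{\Delta(R+r)}M(w,r)\qquad(R,r>0). \tag{4}$$

If $p$ has at least $N$ zeros in $D(w,r)$, then dividing them out and using the maximum principle gives
$$M(w,r)\le\Big(\frac{2r}{R-r}\Big)^NM(w,R)\qquad(R>r). \tag{5}$$

**Lemma 4.** *Let $p$ have order $n\ge1$.*

*(a) For every $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon$, such that each disc of radius $r$ contains at most $(1+\varepsilon)n+C_\varepsilon\Delta r$ zeros of $p$.*

*(b) There is an absolute constant $K\ge1$ such that, if $\Delta\ge Kn$, then $D(\frac12,\frac34)$ contains at most $\Delta$ zeros of $p$.*

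*Proof.* (a) Centre $p$ and take $R=\gamma r$ in (4) and (5). This gives
$$N\log\tfrac{\gamma-1}2\le n\log(\gamma+1)+(\gamma+1)\Delta r.$$
Now choose $\gamma$ large.

(b) Suppose the statement is false. Then there are centred sums $f_l$ of order $n_l$, with $\Delta_l/n_l\to\infty$, having more than $\Delta_l$ zeros in this disc. Normalize them by $M(0,1)=1$.

By (4), the subharmonic functions $u_l=\Delta_l^{-1}\log|f_l|$ are locally uniformly bounded above. Their maxima on $D(0,1)$ equal 0. By [H, Theorem 4.1.9], a subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $u$, and $\limsup\max_Xu_l\le\max_Xu$ for every compact set $X$.

So (4) gives, for almost every $z$ and all $w$ and $r$,
$$u(z)\le\max_{D(w,r)}u+|z-w|+r.$$
Let $r\to0$, and then use the sub-mean inequality in $z$. It follows that $u$ is 1-Lipschitz.

The Riesz mass of $u$ in a closed disc of radius $t$ equals $t$ times the right derivative of its circular mean. It is therefore at most $t$. The Riesz measure of $u_l$ is the zero-counting measure divided by $\Delta_l$, so it gives mass greater than 1 to $D(\frac12,\frac34)$. This contradicts the weak convergence of the Riesz measures. ∎

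**Lemma 5.** *Let $f$ be centred and of order $n\ge1$. Put $\Lambda=n+\Delta$ and $M=M(0,4)$. Write $f=g\prod_{k=1}^N(z-z_k)$, where the $z_k$ are the zeros in $D(0,3)$. Then $N\le C\Lambda$, and on $[0,1]$*
$$|g|\ge e^{-C\Lambda}M,\qquad|g'/g|\le C\Lambda.$$
*Moreover, $\int_0^1|f|^2\ge e^{-C\Lambda}M^2$.*

*Proof.* Lemma 4(a) bounds $N$. By the maximum principle, $|g|\le M$ on $D(0,4)$. Thus $\log(M/|g|)$ is nonnegative and harmonic in $|z|<3$.

By (4), some $w\in D(0,1)$ satisfies $|f(w)|\ge e^{-C\Lambda}M$. Then $|g(w)|\ge4^{-N}e^{-C\Lambda}M$. Harnack's inequality now bounds $\log(M/|g|)$ and its gradient by $C\Lambda$ on $D(0,1)$.

The last assertion follows from Jensen's inequality and the bound $\int_0^1\log|x-z_k|\,dx\ge-\log(2e)$. ∎

For the rest of the paper, fix $\eta=1/100$.

**Lemma 6 (two clusters).** *There is an absolute constant $\delta_1\in(0,\frac14)$ with the following property. Let $x\in\mathbb R$ and $\ell>0$. If a sum $f$ of order $n\ge1$ has at least $(1-\eta)n$ zeros in each of $D(x,\delta_1\ell)$ and $D(x+\ell,\delta_1\ell)$, then*
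$$\Delta(f)\ge\frac{5n}{2\ell}.$$

*Proof.* We use two classical results.

* **Cartan's minimum modulus theorem** [Le, §11.3]. Let $F$ be entire with $F(0)=1$, and let $0<\theta<1$. Then $\log|F|\ge-C(\theta)\log\max_{D(0,2eR)}|F|$ on $D(0,R)$, outside discs whose radii sum to at most $\theta R$.
* **The Pólya–Szegő bound** [PS, Part III, Problem 206.2]. For nonzero polynomials $P_0,P_1$, the function $P_0(\lambda)-e^{-\lambda}P_1(\lambda)$ has at most $\deg P_0+\deg P_1+1+b/(2\pi)$ zeros in a horizontal strip of height $b$.

After translating, rescaling and centring, we may take $x=0$, $\ell=1$ and $M(0,4)=1$. Suppose, for a contradiction, that all exponents satisfy $|\lambda_k|\le5n/2$. Put
$$B(\lambda)=\prod_{k=0}^n(\lambda-\lambda_k)=\sum_ib_i\lambda^i,\qquad\Phi(\lambda)=\int_0^1f(t)e^{-\lambda t}\,dt.$$

*Step 1: a lower bound for $B\Phi$ on a circle.* Let $\kappa=\max_{D(0,n)}|\Phi|$. By Cauchy's estimates,
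$$\Big|\int_0^1t^lf(t)\,dt\Big|=|\Phi^{(l)}(0)|\le\min(1,\kappa\,l!/n^l).$$
The $l$-th Taylor coefficient of $f$ at 0 has modulus at most $4^{-l}$. Expand $\bar f$ in its Taylor series and use Lemma 5. For every positive integer $s$ we obtain
$$e^{-Cn}\le\int_0^1|f|^2\le\kappa\sum_{l\le sn}(s/4)^l+4^{-sn}.$$
A sufficiently large absolute $s$ gives $\kappa\ge e^{-Cn}$, with a new $C$.

We also have $|\Phi(\lambda)|\le e^{|\lambda|}$. Apply Cartan's theorem with $R=4n$ and $\theta=1/40$, centred at a point of $D(0,n)$ where $|\Phi|=\kappa$. The exceptional discs have total diameter at most $n/5$. So there is $r\in[11n/4,3n]$ such that $|\Phi|\ge e^{-Cn}$ on $|\lambda|=r$. On this circle $|B|\ge(n/4)^{n+1}$, and hence
$$|B\Phi|\ge(cn)^n. \tag{6}$$

*Step 2: approximation of $B\Phi$.* Since $B(d/dt)f=0$, integration by parts gives
$$B(\lambda)\Phi(\lambda)=\sum_{l=0}^nB_l(\lambda)\big(f^{(l)}(0)-e^{-\lambda}f^{(l)}(1)\big),\qquad B_l(\lambda)=\sum_{i>l}b_i\lambda^{i-l-1}. \tag{7}$$
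Here $\deg B_l=n-l$, and $|B_l|\le2^{n+1}(3n)^{n-l}$ on $D(0,3n)$.

For $y\in\{0,1\}$, inequality (5) with $R=3$ gives $M(y,\delta_1)\le\delta_1^{(1-\eta)n}$. By Cauchy's estimates,
$$|f^{(l)}(y)|\le n^l\delta_1^{\eta n}\qquad\text{for }l\le(1-2\eta)n.$$
So the terms of (7) with $l\le(1-2\eta)n$ contribute at most $(C\delta_1^\eta n)^n$ on $|\lambda|=r$. Fix $\delta_1$ so small that this is less than the bound (6).

The remaining terms sum to $W=P_0-e^{-\lambda}P_1$, where $P_0$ and $P_1$ are polynomials of degree less than $2\eta n$.

*Step 3: counting zeros.* By Rouché's theorem, $W$ is not identically zero and has at least $n+1$ zeros in $|\lambda|<r$. By the Pólya–Szegő bound it has at most
$$4\eta n+1+3n/\pi<n+1$$
zeros there. This upper bound is trivial if $P_0$ or $P_1$ vanishes identically. We have reached a contradiction. ∎

## 5. Proof of Theorem 1

By an affine change of variable, take $I=[0,1]$. Write $\|f\|=\max_{[0,1]}|f|$. The case $n=0$ is trivial, so let $n\ge1$.

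### 5.1. Parameters

By Lemma 4(a) there is an absolute constant $r_0>0$ with the following property: a sum of order $j$ with $\Delta<Kj$ has at most $5j/4$ zeros in every disc of radius $r_0$.

Fix $0<\varepsilon<1/4$. Next fix $\delta\le1/4$, the reciprocal of an integer, such that
$$6\delta\le\delta_1r_0,\qquad6\delta KC_\varepsilon\le\varepsilon. \tag{8}$$
Put $a=\varepsilon/\mu$. We take $\mu$ small, and hence $a$ large, in terms of $\varepsilon$ and $\delta$ only. In particular we assume $a\ge1/\varepsilon$.

### 5.2. Majorants

Let $\mathcal H$ be the class of functions
$$h(z)=a+i\sum_k\frac{w_k}{z-\zeta_k},\qquad w_k\ge0,\quad\sum_kw_k\le1,\quad\operatorname{Im}\zeta_k\le0,$$
where the sum is finite and may be empty. In the closed upper half-plane $\operatorname{Re}h\ge a$, so $|h|\ge a$ and $|h|\ge|h-a|$.

**Lemma 7.** *Let $q$ have order $j\ge1$, let $\lambda$ be one of its exponents, and let $U\subset[0,1]$. Suppose that $q$ has at most $Z$ zeros within distance $\delta$ of $U$, and that $j+\Delta(q)\le(K+1)Z/\varepsilon$. Then some $h\in\mathcal H$ satisfies*
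$$|q'-\lambda q|\le(1+\varepsilon)Z|h|\,|q|\quad\text{on }U.$$

*Proof.* Let $z_k$ be the zeros within distance $\delta$ of $U$. Centre $q$ and apply Lemma 5. For $x\in U$ and large $a$, this gives
$$\frac{q'(x)}{q(x)}-\lambda=\sum_k\frac1{x-z_k}+R(x),\qquad|R(x)|\le\frac{C(j+\Delta(q))}\delta\le\varepsilon aZ.$$

Let $\zeta_k$ be whichever of $z_k,\bar z_k$ lies in the closed lower half-plane. Replacing $z_k$ by $\zeta_k$ preserves the real part of each summand and gives all the imaginary parts the same sign. So it does not decrease the modulus of the sum.

Take $h=a+\frac iZ\sum_k(z-\zeta_k)^{-1}$. Then
$$|q'/q-\lambda|\le Z|h-a|+\varepsilon aZ\le(1+\varepsilon)Z|h|.\qquad∎$$

### 5.3. Removing the exponents

Set $q_n=p$. Given $q_j$ of order $j\ge1$, put $\Delta_j=\Delta(q_j)$ and choose $x_*\in[0,1]$ with $|q_j(x_*)|=\|q_j\|$. By the definition of $\Delta_j$, some exponent $\lambda$ of $q_j$ lies at distance at least $\Delta_j$ from $q_j'(x_*)/q_j(x_*)$.

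Put $q_{j-1}=q_j'-\lambda q_j$. This sum has order $j-1$, and
$$\|q_{j-1}\|\ge\Delta_j\|q_j\|. \tag{9}$$
Define $Q_j(x)=\|q_j\|/|q_j(x)|$. Note that $Q_0\le e^\rho$ on $[0,1]$.

Divide $[0,1]$ into $1/\delta$ closed cells of length $\delta$. Call a cell *$j$-light* if $\Delta_j<Kj$ and $q_j$ has fewer than $(1-\eta)j$ zeros within distance $\delta$ of it. Otherwise call it *$j$-heavy*. Let $U_j$ be the union of the $j$-heavy cells.

Call an index $j\ge1$ *good* if $\Delta_j\ge j$ and $q_j$ has at most $\Delta_j$ zeros within distance $\delta$ of $U_j$.

**Lemma 8.** *If $j$ is not good, then $\Delta_j<Kj$ and the $\delta$-neighbourhood of $U_j$ lies in a single disc of radius $6\delta$.*

*Proof.* If $\Delta_j\ge Kj$, then $j$ is good by Lemma 4(b). So assume $\Delta_j<Kj$.

Choose a maximal family $x_1,\dots,x_s$ of centres of $j$-heavy cells with mutual distances greater than $4\delta$. The discs $D(x_i,6\delta)$ cover the $\delta$-neighbourhood of $U_j$. It therefore suffices to show that $s\ge2$ makes $j$ good.

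The discs $D(x_i,2\delta)$ are disjoint, and each contains at least $(1-\eta)j$ zeros. Let $\ell\le1/(s-1)$ be the least distance between two of the $x_i$.

If $\ell\le r_0$, a disc of radius $r_0$ would contain at least $2(1-\eta)j>5j/4$ zeros, which is impossible. Hence $\ell>r_0$, and (8) gives $2\delta\le\delta_1\ell$. By Lemma 6,
$$\Delta_j\ge\tfrac52j(s-1)\ge\tfrac54js.$$
Each disc $D(x_i,6\delta)$ contains at most $5j/4$ zeros. So $j$ is good. ∎

Let $m$ be the largest index that is not good, with $m=0$ if all indices are good. We now prove three estimates.

**(i) Indices $j>m$.** Apply Lemma 7 with $Z=\Delta_j$, and use (9). This gives $h_j\in\mathcal H$ such that
$$Q_j\le(1+\varepsilon)|h_j|\,Q_{j-1}\quad\text{on }U_j. \tag{10}$$

**(ii) Indices $1\le j\le m$.** Here $\Delta_j\le\Delta_m<Km$. By Lemma 8, Lemma 4(a) and (8), the sum $q_j$ has at most
$$Z_j=(1+\varepsilon)(j+\varepsilon m)$$
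zeros within distance $\delta$ of $U_m$. Also $j+\Delta_j\le(K+1)m\le(K+1)Z_j/\varepsilon$. So Lemma 7 gives $h_j\in\mathcal H$ such that
$$|q_{j-1}|\le j\,(1+\varepsilon)^2(1+\varepsilon m/j)\,|h_j|\,|q_j|\quad\text{on }U_m.$$

Apply (3) to $q_m$ with $w\in U_m$, and recall that $|h_j|\ge a$. On $U_m$ we get
$$Q_m\le e^\rho\sum_{k=0}^m\frac{|q_{m-k}|}{k!\,|q_m|}\le e^\rho\Big(\sum_{k=0}^m\binom mka^{k-m}\Big)\prod_{j=1}^m(1+\varepsilon)^2\Big(1+\frac{\varepsilon m}j\Big)|h_j|.$$
The last sum equals $(1+1/a)^m\le e^{\varepsilon m}$. Since $\log(1+u)\le\sqrt u$, we also have $\sum_{j\le m}\log(1+\varepsilon m/j)\le2m\sqrt\varepsilon$. Therefore
$$Q_m\le e^\rho e^{5\sqrt\varepsilon\,m}|h_1\cdots h_m|\quad\text{on }U_m. \tag{11}$$

**(iii) Light cells.** Let $S$ be a $j$-light cell. Let $z_1,\dots,z_l$ be the zeros of $q_j$ within distance $\delta$ of $S$, so that $l<(1-\eta)j$. Centre $q_j$ and apply Lemma 5, in which $\Lambda\le(K+1)j$. This gives
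$$Q_j(x)\le e^\rho\,C(\delta)^j\prod_{k\le l}|x-z_k|^{-1}\qquad(x\in S),$$
where $C(\delta)$ depends only on $\delta$.

Put
$$t=\tfrac12\varepsilon^2\delta\mu,\qquad\psi_S(x)=\frac1n\sum_{k\le l}\log^+\frac t{|x-z_k|}.$$
Then $\int_{\mathbb R}\psi_S\le2t$, and the product above is at most $t^{-(1-\eta)j}e^{n\psi_S}$. For small $\mu$ we have $C(\delta)t^{-(1-\eta)}\le\varepsilon/\mu=a$. Hence
$$Q_j\le e^\rho a^je^{n\psi_S}\le e^\rho|h_1\cdots h_j|\,e^{n\psi_S}\quad\text{on }S. \tag{12}$$

### 5.4. Merging the majorants

We now have fixed functions $h_1,\dots,h_n\in\mathcal H$. Let $H$ be their geometric mean. Treat each cell $S$ in one of two ways.

* If $S$ is $j$-light for some $j\ge\max(m,1)$, take the largest such $j$. Apply (10) to the indices above $j$, then apply (12). Set $\psi=\psi_S$ on $S$.
* Otherwise apply (10) to the indices above $m$. Then apply (11), or the bound $Q_0\le e^\rho$ if $m=0$. Set $\psi=0$ on $S$.

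In both cases we obtain
$$\|p\|\le e^\rho\Big(e^{5\sqrt\varepsilon+\psi(x)}|H(x)|\Big)^n|p(x)|\qquad(x\in[0,1]), \tag{13}$$
where $\psi\ge0$ and $\int_0^1\psi\le2t/\delta=\varepsilon^2\mu$.

By Lemma 1, $\operatorname{Re}H\ge a$ in the upper half-plane. Each $h_j(iy)$ has the form $a+w/y+O(y^{-2})$ with some $w\in[0,1]$, and therefore so does $H(iy)$. Thus Lemma 2(b) applies to $F=H-a$.

**The supremum bound.** Take $\tau=4/((1-2\varepsilon)\mu)$. Then $|\{|F|>\tau\}|\le(1-2\varepsilon)\mu$. Chebyshev's inequality gives $|\{\psi>\varepsilon\}|\le\varepsilon\mu$. So a subset of $E$ of positive measure avoids both sets. There $|H|\le a+\tau$, and (13) gives
$$\|p\|\le e^\rho\left[\frac{e^{6\sqrt\varepsilon}}\mu\Big(\varepsilon+\frac4{1-2\varepsilon}\Big)\right]^n\sup_E|p|.$$

**The geometric-mean bound.** Take $\tau=2/\mu$. Since $\log|H|\le\log(a+\tau)+\log^+(|F|/\tau)$, Lemma 2(b) gives $G_E(H)\le e(2+\varepsilon)/\mu$. Averaging the logarithm of (13) over $E$ yields
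$$\|p\|\le e^\rho\left[\frac{e^{6\sqrt\varepsilon}\,e\,(2+\varepsilon)}\mu\right]^nG_E(p).$$

The required smallness of $\mu$ depended only on $\varepsilon$. Since $\varepsilon$ was arbitrary, both inequalities of Theorem 1 follow.

### 5.5. Optimality

Let $E=[0,\mu]$. The polynomial $P(x)=T_n(2x/\mu-1)$ satisfies $|P|\le1$ on $E$, and
$$P(1)\ge\frac12\Big(\frac{(1+\sqrt{1-\mu})^2}\mu\Big)^n.$$
As $\theta\to0$, the functions $P\big((e^{i\theta x}-1)/(i\theta)\big)$ converge to $P$ uniformly on $[0,1]$. They have at most $n+1$ terms, all with imaginary exponents. Letting $n\to\infty$, we see that any constant valid in (1) for this $\mu$ is at least $(1+\sqrt{1-\mu})^2$. This tends to 4 as $\mu\to0$.

For the geometric mean, consider
$$p_\theta(x)=\Big(\frac{e^{i\theta(x-\mu/2)}-1}{i\theta}\Big)^n.$$
Since $|p_\theta(x)|\le|x-\mu/2|^n$, we have $G_E(p_\theta)\le(\mu/(2e))^n$. On the other hand, $|p_\theta(1)|\to(1-\mu/2)^n$ as $\theta\to0$. So the constant is at least $2e(1-\mu/2)$, which tends to $2e$. This completes the proof of Theorem 1. ∎
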